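\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{\hfill$\diamond$}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Optimal Bounds for Pieces with Prescribed Sign Counts]{Optimal Bounds for the Pieces of Fewnomial Hypersurfaces with Prescribed Sign Counts}
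\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real $n$-variate polynomial with $n+k$ terms and full-dimensional Newton polytope. Deng, Rojas, and Russell showed that for $k=3$ its positive zero set has at most $3$ connected components. We extend their theorem to all $k$, in terms of the number $q$ of coefficients having the rarer sign. For $n\geq k-1\geq 2$, the maximal number of components is exactly $k$ when $q=k-1$, exactly $2$ when $q=k$, and exactly $1$ when $q=1$ or $q>k$. In the remaining range $2\leq q\leq k-2$, which is empty for $k=3$, no bound independent of $n$ exists. For $k=3$ we also find the exact maximum of every Betti number, and of their sum. The bounds allow real exponents and singular zero sets.
\end{abstract}

\keywords{Exponential Sum, Connected Component, Betti Number, Rule of Signs}

\maketitle

\section{Introduction}
Descartes' Rule of Signs bounds the number of positive roots of a univariate polynomial using only the signs of its coefficients. In $n$ variables one asks instead for the number of connected components, or \emph{pieces}, of the zero set $Z_+(f)$ in the positive orthant. We call $f$ an \emph{honest $n$-variate $(n+k)$-nomial} if it has real coefficients, exactly $n+k$ terms, and exponent vectors that do not all lie in one affine hyperplane. The exponents may be real.

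Khovanskii \cite{Kho} bounded the number of pieces, and even the sum of the Betti numbers, in terms of $n$ and $k$. For smooth $Z_+(f)$, Bihan and Sottile \cite{BS} improved the bound on the sum of the Betti numbers, obtaining $O(n^22^n)$ when $k=3$. Bihan, Humbert, and Tavenas \cite{BHT} proved that a smooth $Z_+(f)$ has at most
\begin{equation}\label{eq:BHT}
8\,(n+1)^{k-2}\,2^{\binom{k-2}{2}}
\end{equation}
pieces. In the \emph{near-circuit} case $k=3$, Deng, Rojas, and Russell \cite{DRR} then removed the dependence on $n$: there are at most $3$ pieces, and this is optimal. They pointed to $k=4$ as the next open case.

Our main result shows that their bound is the first case of an optimal bound valid for every $k$. It also determines exactly which sign counts admit a bound independent of $n$.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $k\geq3$. Let $f$ be an honest $n$-variate $(n+k)$-nomial with $p$ coefficients of one sign and $q$ of the other, where $p\geq q\geq1$. Then the number of pieces of $Z_+(f)$ is at most
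\[
\begin{cases}
1 & \text{if } q=1 \text{ or } q\geq k+1,\\
2 & \text{if } q=k,\\
k & \text{if } q=k-1\leq n.
\end{cases}
\]
Each bound is attained for every triple $(n,k,q)$ to which it applies. For fixed $k$ and $q$ with $2\leq q\leq k-2$, the number of pieces admits no bound independent of $n$.
\end{thm}

For $k=3$ the three cases are exhaustive, and we recover the theorem of \cite{DRR}. For $k=4$ and $n\geq3$, there are at most $4$ pieces unless one sign occurs exactly twice. In general, the condition $q\geq k-1$ says that neither sign occurs more than $n+1$ times.

\begin{exa}\label{ex:k}
Let $n=k-1\geq2$. For $\rho$ slightly larger than $1/n$ and all sufficiently large integers $M$, the positive zero set of
\[
1+X_1^{-2M}+\cdots+X_n^{-2M}-\rho\,\frac{X_1^3+\cdots+X_n^3}{(X_1\cdots X_n)^2}
\]
has exactly $k$ pieces. See Lemma \ref{lem:kpieces}. \dia
\end{exa}

We also extend the bound of \cite{DRR} from pieces to all homology groups. Write $\tb_j$ for the $j$th reduced Betti number, so that a non-empty set has $\tb_0+1$ pieces.

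\begin{thm}\label{thm:betti}
Let $f$ be an honest $n$-variate $(n+3)$-nomial. Then the integral homology of $Z_+(f)$ is free, and the sum of its Betti numbers is at most $n+2$. Moreover, for $0\leq j\leq n-1$,
\[
\tb_j(Z_+(f))\leq
\begin{cases}
\min\{j+2,\;n-j\} & \text{if } 2j\neq n-1,\\
n+1 & \text{if } 2j=n-1.
\end{cases}
\]
For all $n$ and $j$, each of these bounds is attained by a smooth hypersurface with integer exponents.
\end{thm}

\begin{rem}\label{rem:open}
Neither theorem assumes that the exponents are in general position or that $Z_+(f)$ is smooth. Theorem \ref{thm:main} omits one case, $p=q=n+1=k-1$. There we prove the bound $2k-1$, which we do not claim is optimal. We also do not determine the order of growth in $n$ when $2\leq q\leq k-2$, and in that range we do not improve \eqref{eq:BHT}. \dia
\end{rem}

The proof in \cite{DRR} tracks Hessians along the cuspidal $\cA$-discriminant curve, building on \cite{DRT}. Our proof is independent of it. The key step, in Section \ref{sec:simplex}, concerns the case where the exponents of one sign are the vertices of a simplex. The Hessian at a critical point is \emph{linear} in the parameter of the Horn--Kapranov Uniformization \cite{Kap}, so the parameters where it is positive semidefinite form a convex set. A dual function is concave on this set, and this forces all local minima into a single piece of a sublevel set. Theorem \ref{thm:betti} comes from a reduction to one variable, followed by Toland's duality for differences of convex functions \cite{Tol} and a sign count of the kind used by Bihan and Dickenstein for circuit systems \cite{BD}.

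The closest earlier work on signs and hypersurfaces is that of Feliu and Telek \cite{FT} and Telek \cite{Tel}, who give geometric conditions under which $\{f<0\}$ has at most one or two pieces. Our Lemma \ref{lem:sep} is a homotopy version of their reductions by separating hyperplanes. The easier cases $q=1$ and $q\geq k$ of Theorem \ref{thm:main} are close to \cite[Thms.\ 3.4 and 3.8]{FT}. For a recent rule of signs for square systems, see \cite{Bih}.

\section{Preliminaries}

\subsection{Signs of Exponential Sums}
After a logarithmic change of variables, $Z_+(f)$ becomes the zero set $Z\subseteq\R^n$ of an exponential sum
\[
f=P-Q,\qquad P(x)=\sum_{i\in I}c_ie^{\alpha_i\cdot x},\qquad Q(x)=\sum_{j\in J}c_je^{\alpha_j\cdot x},
\]
where $I$ and $J$ are disjoint and all $c_i$ and $c_j$ are positive. We set $p=\#I$ and $q=\#J$, so that $p+q=n+k$. We assume $p\geq q$ only when we say so. Let $\cA_+$ and $\cA_-$ be the sets of exponents of $P$ and $Q$. When $p,q\geq1$ we put
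\[
F:=\log P-\log Q,
\]
which has the same sign as $f$. Translating all exponents by one vector leaves $F$ unchanged, and an invertible linear map of the exponents amounts to a linear change of $x$.

With $\pi_i(x):=c_ie^{\alpha_i\cdot x}/P(x)$ we have
\begin{equation}\label{eq:logP}
\nabla\log P=\sum_{i\in I}\pi_i\alpha_i,\qquad
\Hess\log P=\sum_{i\in I}\pi_i\alpha_i\alpha_i^\top-(\nabla\log P)(\nabla\log P)^\top .
\end{equation}
This Hessian is a covariance matrix, so $\log P$ is convex. If $0$ is an interior point of $\Conv(\cA_+)$, then the Hessian is positive definite and $\log P(x)\to+\infty$ as $|x|\to\infty$.

We use reduced integral homology, with $\tH_{-1}(\emptyset)=\mathbb Z$ and all other groups of negative degree equal to zero. Finitely many semianalytic subsets of $\R^n$ admit a common locally finite triangulation \cite{Loj}. Such sets are therefore locally connected, and the Mayer--Vietoris sequence applies to covers by two relatively closed semianalytic subsets. In particular, for every analytic function $f$ on $\R^n$,
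\begin{equation}\label{eq:MV}
\tH_j(\{f=0\})\cong\tH_j(\{f\leq0\})\oplus\tH_j(\{f\geq0\}).
\end{equation}

\subsection{Separated Supports}
Call an honest sum $f$ \emph{overlapping} if $p,q\geq1$ and the relative interiors of $\Conv(\cA_+)$ and $\Conv(\cA_-)$ meet. We regard a nonzero constant as an honest $0$-variate sum. The next lemma follows the approach of \cite[Thm.\ 3.6]{FT} and \cite{Tel}.

\begin{lem}\label{lem:sep}
Suppose $f$ is honest and not overlapping, with $p,q\geq1$. After possibly replacing $f$ by $-f$, one of the following holds.
\begin{itemize}
\item[(i)] The sets $Z$, $\{f<0\}$, and $\{f>0\}$ are contractible.
\item[(ii)] The set $\{f>0\}$ is contractible, and both $Z$ and $\{f<0\}$ are homotopy equivalent to $\{f_1<0\}$, for an honest $(n-1)$-variate sum $f_1$ with $q$ negative terms and at most $p-1$ positive terms.
\end{itemize}
\end{lem}
\begin{proof}
Some hyperplane weakly separates $\cA_+$ from $\cA_-$ without containing both \cite[Thm.\ 11.3]{Roc}. Write $x=(x',x_n)$.

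Suppose the hyperplane contains neither set. We may assume that the last coordinate is nonnegative on $\cA_+$, nonpositive on $\cA_-$, and identically zero on neither. Then $f$ increases strictly from $-\infty$ to $+\infty$ as a function of $x_n$. So $x\mapsto(x',f(x))$ is a homeomorphism of $\R^n$, and (i) holds.

Otherwise we may assume that the hyperplane contains $\cA_-$. Then $\cA_-$ lies in a facet of $\Conv(\cA_+\cup\cA_-)$. We may assume that the last coordinate vanishes on this facet and is positive on the other exponents. Let $f_1(x')$ be the sum of the terms on the facet. Then $x\mapsto(x',\tau)$, with $\tau=f(x)-f_1(x')$, is a homeomorphism onto $\R^{n-1}\times(0,\infty)$. In these coordinates $f=f_1(x')+\tau$, which gives (ii).
\end{proof}

\subsection{Overlapping Supports}
For overlapping $f$, set
\[
r:=n-\dim\Conv(\cA_-),\qquad s:=n-\dim\Conv(\cA_+),\qquad m:=n-r-s .
\]
Then
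\begin{equation}\label{eq:rs}
r\geq n+1-q,\qquad s\geq n+1-p,\qquad m\leq k-2 .
\end{equation}
Translate the exponents so that $0$ lies in both relative interiors. The linear spans of $\cA_+$ and $\cA_-$ have sum $\R^n$, so they meet in dimension $m$. We can therefore choose linear coordinates $x=(y,u,w)\in\R^m\times\R^r\times\R^s$ in which $P$ depends only on $(y,u)$ and $Q$ only on $(y,w)$. Define
\[
\varphi(y):=\min_u\log P(y,u),\qquad\psi(y):=\min_w\log Q(y,w),\qquad h:=\varphi-\psi .
\]

\begin{prop}\label{prop:normal}
The function $h$ is analytic, and a homeomorphism of $\R^n$ transforms $F$ into $h(y)+|u|^2-|w|^2$. For all $j$,
\begin{gather*}
\tH_j(\{f\leq0\})\cong\tH_{j-s}(\{h\leq0\}),\qquad
\tH_j(\{f<0\})\cong\tH_{j-s}(\{h<0\}),\\
\tH_j(Z)\cong\tH_{j-s}(\{h\leq0\})\oplus\tH_{j-r}(\{h\geq0\}).
\end{gather*}
If $0$ is a regular value of $h$, then $Z$ is smooth.
\end{prop}
\begin{proof}
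As a function of $(y,u)$, $\log P$ has positive definite Hessian and tends to $+\infty$ at infinity. So the minimizer $u(y)$ is unique, and it is analytic by the Implicit Function Theorem. Replace $u$ by
\[
\sqrt{\log P(y,u)-\varphi(y)}\;\frac{u-u(y)}{|u-u(y)|},
\]
understood as $0$ when $u=u(y)$, and treat $w$ in the same way using $Q$. For fixed $y$, $\log P$ increases strictly to $+\infty$ along every ray from $u(y)$, and likewise for $\log Q$. We thus get a continuous bijection of $\R^n$, which is a homeomorphism by invariance of domain. It puts $F$ in the stated form.

Shrinking $u$ to $0$ is a deformation retraction of both $\{F\leq0\}$ and $\{F<0\}$. By induction on $s$, the first two isomorphisms reduce to the case of $h(y)-w^2$ with $w\in\R$. The two parts of $\{h\leq w^2\}$ where $\pm w\geq0$ deformation retract onto the graphs $w=\pm(1+|h(y)|)$, so they are contractible. They meet in $\{h\leq0\}$, and Mayer--Vietoris gives the shift by one. The same argument works for strict inequalities. The third isomorphism follows from \eqref{eq:MV} and symmetry.

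Finally, at a critical point of $F$ in the original coordinates, $u$ and $w$ are the minimizers. So there $F=h(y)$ and $\nabla h(y)=0$.
\end{proof}

\section{Hessians and Local Minima over a Simplex}\label{sec:simplex}
In the next two statements, $\cA_+$ consists of $n+1$ affinely independent points and $q\geq1$ is arbitrary. Here we allow $P$ and $Q$ to share exponents.

\begin{lem}\label{lem:minima}
Any two local minima $x$ and $x'$ of $F$ satisfy $F(x)=F(x')$, and are joined by a path on which $F\leq F(x)$.
\end{lem}
\begin{proof}
For $j\in J$, write $\alpha_j=\sum_{i\in I}\beta_{ij}\alpha_i$ with $\sum_i\beta_{ij}=1$. The map $x\mapsto\pi(x)$ is a diffeomorphism from $\R^n$ onto the open standard simplex in $\R^I$. Since $\sum_i\beta_{ij}\log(\pi_i/c_i)=\alpha_j\cdot x-\log P$, there are constants $d_j>0$ such that
\begin{equation}\label{eq:term}
\frac{c_je^{\alpha_j\cdot x}}{P(x)}=d_j\prod_{i\in I}\pi_i(x)^{\beta_{ij}} .
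\end{equation}
Define linear forms $\ell_i(\lambda):=\sum_j\beta_{ij}\lambda_j$ on $\R^J$. They satisfy
\begin{equation}\label{eq:moments}
\sum_i\ell_i(\lambda)=\sum_j\lambda_j,\qquad\sum_i\ell_i(\lambda)\alpha_i=\sum_j\lambda_j\alpha_j .
\end{equation}
Let $\Lambda$ be the convex set of all $\lambda$ such that $\sum_j\lambda_j=1$ and all $\lambda_j$ and $\ell_i(\lambda)$ are positive. For $\lambda\in\Lambda$, let $x(\lambda)$ be the point where $\pi_i=\ell_i(\lambda)$ for all $i$, and put
\[
g(\lambda):=\sum_i\ell_i(\lambda)\log\ell_i(\lambda)-\sum_j\lambda_j\log\frac{\lambda_j}{d_j},\qquad
E_j(\lambda):=\frac{d_j}{\lambda_j}\prod_i\ell_i(\lambda)^{\beta_{ij}} .
\]
Then $g=\sum_j\lambda_j\log E_j$ and $\partial g/\partial\lambda_j=\log E_j$. By \eqref{eq:term} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
-F(x(\lambda))=\log\sum_j\lambda_jE_j(\lambda)\geq g(\lambda).
\end{equation}

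Let $x$ be a critical point of $F$ and set $\lambda_j:=c_je^{\alpha_j\cdot x}/Q(x)$. By \eqref{eq:logP} we have $\sum_i\pi_i(x)\alpha_i=\sum_j\lambda_j\alpha_j$. Barycentric coordinates are unique, so $\lambda\in\Lambda$ and $x=x(\lambda)$. By \eqref{eq:term}, $E_j(\lambda)=Q(x)/P(x)$ for every $j$. Hence $\lambda$ is a critical point of $g$ on $\Lambda$, and equality holds in \eqref{eq:jensen}. The rank one terms from \eqref{eq:logP} cancel at $x$, so $\Hess F(x)$ equals
\[
H(\lambda):=\sum_i\ell_i(\lambda)\alpha_i\alpha_i^\top-\sum_j\lambda_j\alpha_j\alpha_j^\top .
\]

We claim that $\Hess g(\lambda)$ is negative semidefinite at every $\lambda\in\Lambda$ where $H(\lambda)$ is positive semidefinite. Any $z\in\R^I$ has the form $z_i=a+\alpha_i\cdot\xi$, and then $\sum_i\beta_{ij}z_i=a+\alpha_j\cdot\xi$. So \eqref{eq:moments} gives
\begin{equation}\label{eq:contract}
\sum_i\ell_i(\lambda)z_i^2-\sum_j\lambda_j\Big(\sum_i\beta_{ij}z_i\Big)^2=\xi^\top H(\lambda)\xi\geq0 .
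\end{equation}
Given $v\in\R^J$, take $z_i=\ell_i(v)/\ell_i(\lambda)$ and $S=\sum_i\ell_i(\lambda)z_i^2$. By Cauchy--Schwarz and \eqref{eq:contract},
\[
S=\sum_iz_i\ell_i(v)=\sum_jv_j\sum_i\beta_{ij}z_i\leq\Big(\sum_j\frac{v_j^2}{\lambda_j}\Big)^{1/2}S^{1/2}.
\]
Thus $v^\top\Hess g(\lambda)\,v=S-\sum_jv_j^2/\lambda_j\leq0$, as claimed.

Now let $\lambda$ and $\lambda'$ correspond to the local minima $x$ and $x'$. The matrix $H$ is positive semidefinite at $\lambda$ and $\lambda'$. Since $H$ is linear, it is positive semidefinite on the segment joining them. So $g$ is concave on this segment. Its derivative along the segment vanishes at both ends, so it is constant there. By \eqref{eq:jensen}, the image of the segment under $x(\cdot)$ is the required path.
\end{proof}

An unbounded piece of $\{F\leq0\}$ need not contain a local minimum. We deal with this by slightly dilating the simplex.

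\begin{prop}\label{prop:simplex}
Each of the sets $\{F\leq0\}$ and $\{F<0\}$ has at most $q+1$ pieces.
\end{prop}
\begin{proof}
For $j\in J$, the set $K_j:=\{x\mid c_je^{\alpha_j\cdot x}\geq P(x)\}$ is convex and contained in $\{F\leq0\}$. So at most $q$ pieces of $\{F\leq0\}$ meet $\bigcup_jK_j$. Suppose two distinct pieces $C_1$ and $C_2$ miss this union. Then $F\geq-\log q$ on $C_1\cup C_2$.

Each piece is closed, and is open in $\{F\leq0\}$. So if $F$ vanishes identically on a piece, all points of that piece are local minima of $F$. By Lemma \ref{lem:minima}, this cannot happen for both $C_1$ and $C_2$. Assume that $F$ takes a negative value on $C_2$.

Translate $x$ so that $0\in C_1$, with $F(0)<0$ if possible. Translate the exponents so that $\nabla\log P(0)=0$. By \eqref{eq:logP}, the origin is then interior to $\Conv(\cA_+)$. So $\log P$ has its minimum at $0$ and tends to $+\infty$ at infinity. For $\theta>1$ let
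\[
F_\theta(x):=\log P(\theta x)-\log Q(x).
\]
Then $F_\theta(0)=F(0)$, and the convexity of $\log P$ gives
\[
F_\theta(x)\geq F(x)+(\theta-1)\big(\log P(x)-\log P(0)\big)\geq F(x).
\]
In particular, $F_\theta(x)\to+\infty$ as $|x|\to\infty$ within $C_1\cup C_2$.

Choose $\theta$ so close to $1$ that $F_\theta$ takes a negative value on $C_2$. Its minimum over $C_2$ is attained at a point where $F\leq F_\theta<0$. That point is interior to $C_2$, so it is a local minimum of $F_\theta$. If $F(0)<0$, the same argument applies to $C_1$. Otherwise $0$ is a local minimum of $F$, and hence of $F_\theta$. Lemma \ref{lem:minima}, applied to $F_\theta$, now joins $C_1$ to $C_2$ inside $\{F_\theta\leq0\}\subseteq\{F\leq0\}$. This contradiction proves the first bound.

Finitely many points in distinct pieces of $\{F<0\}$ lie in distinct pieces of $\{F+\delta\leq0\}$ for small $\delta>0$. Adding $\delta$ only rescales $P$, so the second bound follows from the first.
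\end{proof}

We return to arbitrary honest sums.

\begin{cor}\label{cor:neg}
The set $\{f<0\}$ has at most one piece if $p\leq n-1$, at most two if $p=n$, and at most $q+1$ if $p=n+1$. If $f$ is overlapping, the same holds for $\{f\leq0\}$.
\end{cor}
\begin{proof}
The case $pq=0$ is trivial. For $q\geq1$ the three bounds are nondecreasing in $p-n$.

Suppose $f$ is overlapping. By Proposition \ref{prop:normal}, $\tH_0$ of either set vanishes if $s\geq2$, and has rank at most $1$ if $s=1$. By \eqref{eq:rs}, the only remaining case is $s=0$ and $p=n+1$. This is Proposition \ref{prop:simplex}.

If $f$ is not overlapping, Lemma \ref{lem:sep} shows that $\{f<0\}$ is contractible or homotopy equivalent to $\{f_1<0\}$. Passing to $f_1$ preserves $q$ and does not increase $p-n$, so we conclude by induction on $n$.
\end{proof}

\section{Legendre Transforms and Near-Circuit Exponential Sums}\label{sec:legendre}
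Suppose the exponents of $P(y,u)$ are the vertices of a simplex in $\R\times\R^{p-2}$ with $0$ in its interior. The barycentric coordinates of the point $(t,0)$ then have the form
\begin{equation}\label{eq:data}
\ell_i(t)=\gamma_i(1+a_it),\quad\text{where } \gamma_i>0,\quad\sum_i\gamma_i=1,\quad\sum_i\gamma_ia_i=0,\quad (a_i)_i\neq0 .
\end{equation}
Conversely, all data of the form \eqref{eq:data} come from such a simplex. Indeed, take the image of the standard simplex under an affine isomorphism $\{\sum_i\pi_i=1\}\to\R\times\R^{p-2}$ that sends $(\ell_i(t))_i$ to $(t,0)$. For rational data, this simplex can be chosen rational.

The $\ell_i$ are all positive exactly on the interval $T_P:=(-1/\max_ia_i,\,-1/\min_ia_i)$. On $T_P$ we define
\[
G_P(t):=\sum_i\ell_i(t)\log\frac{\ell_i(t)}{c_i},\qquad\text{so that}\qquad G_P''(t)=\sum_i\frac{\gamma_ia_i^2}{1+a_it}>0 .
\]
As before, $\varphi(y)=\min_u\log P(y,u)$.

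\begin{lem}\label{lem:legendre}
The maps $\varphi'\colon\R\to T_P$ and $G_P'\colon T_P\to\R$ are mutually inverse increasing bijections. If $t=\varphi'(y)$, then $\varphi(y)+G_P(t)=ty$.
\end{lem}
\begin{proof}
Let $x=(y,u(y))$ and $t=\varphi'(y)$. Then $\nabla\log P(x)=(t,0)$, so $\pi_i(x)=\ell_i(t)$ by \eqref{eq:logP}. Hence $t\in T_P$ and $\log(\ell_i(t)/c_i)=\alpha_i\cdot x-\varphi(y)$. Multiplying by $\ell_i(t)$ and summing gives $G_P(t)=ty-\varphi(y)$. Multiplying by $\ell_i'$ and summing gives $G_P'(t)=y$. Since $G_P'$ is strictly increasing, the lemma follows.
\end{proof}

Next is a standard sign count (compare \cite{BD}), which we prove in the form we need.

\begin{lem}\label{lem:signs}
Let $\xi_1<\cdots<\xi_L$, and let $\eta\in\R^L\setminus\{0\}$ satisfy $\sum_\nu\eta_\nu=\sum_\nu\eta_\nu\xi_\nu=0$. Let $V$ be the number of sign changes of $\eta$, ignoring zeros. Then $V\geq2$, and
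\[
\sum_\nu\frac{\eta_\nu\xi_\nu^2}{1+\xi_\nu t}
\]
has at most $V-2$ zeros, counted with multiplicity, on the interval where all $1+\xi_\nu t$ are positive.
\end{lem}
\begin{proof}
Let $t_1,\ldots,t_d$ be a list of $d\geq0$ zeros, each repeated at most as often as its multiplicity. Put $D(\xi)=\prod_{i=1}^d(1+t_i\xi)$. The functional $R\mapsto\sum_\nu\eta_\nu R(\xi_\nu)$ annihilates $1$ and $\xi$. It also annihilates $\xi^{l+2}/(1+\tau\xi)^{l+1}$ whenever $\tau$ occurs more than $l$ times in the list.

These $d+2$ functions are linearly independent, as one sees from their poles, including the pole at infinity. So they form a basis of the space $\{S/D\mid\deg S\leq d+1\}$. If $V\leq d+1$, we can choose such an $S$ with $\eta_\nu S(\xi_\nu)>0$ whenever $\eta_\nu\neq0$. Since all $D(\xi_\nu)$ are positive, the functional is then positive on $S/D$. This contradiction shows that $d\leq V-2$.
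\end{proof}

Now let $f$ be overlapping, with $k=3$ and $m=1$. Equality holds throughout \eqref{eq:rs}. So $\cA_+$ and $\cA_-$ are each affinely independent, $r=p-2$, and $s=q-2$. The construction above applies to both $P$ and $Q$, and we put $g:=G_P-G_Q$ on $T_P\cap T_Q$.

By Lemma \ref{lem:legendre}, we have $\varphi'(y)=\psi'(y)=t$ if and only if $G_P'(t)=G_Q'(t)=y$. So $y\mapsto t=\varphi'(y)$ is an increasing bijection from the critical points of $h$ to those of $g$. At corresponding critical points,
\begin{equation}\label{eq:toland}
h(y)=-g(t),\qquad h''(y)=\frac1{G_P''(t)}-\frac1{G_Q''(t)} .
\end{equation}
This is an instance of Toland duality \cite{Tol}.

\begin{prop}\label{prop:crit}
In this situation, either $h$ is constant, or it has at most $n+1$ critical points. In the second case it has at most $\min\{q,p-1\}$ local maxima and at most $\min\{p,q-1\}$ local minima.
\end{prop}
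\begin{proof}
Let $\xi_1<\cdots<\xi_L$ be the distinct values among the $a_i$, $i\in I\cup J$, and put
\[
\eta_\nu:=\sum_{i\in I,\ a_i=\xi_\nu}\gamma_i\;-\sum_{j\in J,\ a_j=\xi_\nu}\gamma_j .
\]
By \eqref{eq:data}, $\eta$ satisfies the two linear conditions of Lemma \ref{lem:signs}, and $g''$ is the rational function displayed there.

If $\eta=0$, then $T_P=T_Q$ and $g'$ is constant. So either $\varphi'=\psi'$ and $h$ is constant, or $h$ has no critical points.

If $\eta\neq0$, then Lemma \ref{lem:signs} and Rolle's Theorem show that $g$, and hence $h$, has at most $V-1$ critical points. We have $V\leq p+q-1=n+2$ and $V\leq2\min\{p,q\}$. Between any two local maxima there is a local minimum. So $h$ has at most $V/2\leq\min\{p,q\}$ local maxima.

Suppose it has $p$ of them. Then $V=2p$, so each $a_i$ with $i\in I$ gives its own positive entry of $\eta$, and has negative entries on both sides. Hence $\min_Ja_j<\min_Ia_i$ and $\max_Ia_i<\max_Ja_j$, so the closure of $T_Q$ lies in $T_P$. By Lemma \ref{lem:legendre}, $h'$ then has a positive limit at $+\infty$ and a negative limit at $-\infty$. So $h$ also has at least $p+1$ local minima. This exceeds the bound of $2p-1$ critical points. The bound on local minima follows by exchanging $P$ and $Q$.
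\end{proof}

\section{Hypersurfaces with Many Pieces or Large Betti Numbers}

We first verify Example \ref{ex:k}, using the coordinates $X_j=e^{x_j/2}$.

\begin{lem}\label{lem:kpieces}
For $n\geq q\geq2$, there is an honest $n$-variate sum with $n+1$ positive and $q$ negative terms whose zero set has at least $q+1$ pieces.
\end{lem}
\begin{proof}
First let $n=q$. Put $\sigma=x_1+\cdots+x_q$ and
\[
R(x):=\sum_{j=1}^qe^{3x_j/2-\sigma},\qquad f:=1+\sum_{j=1}^qe^{-Mx_j}-\rho R .
\]
We have $R(0)=q$, and every first partial derivative of $R$ at $0$ equals $3/2-q<0$. Fix $\tau>0$ so small that $R<q$ on the simplex $\{x\geq0,\ \sigma=\tau\}$. Let $W$ be the union of $W_1:=\{\sigma=\tau\}$ and
\[
W_2:=\{x\mid\sigma\geq\tau\text{ and }\textstyle\max_jx_j\text{ is attained at least twice}\}.
\]
Put $\nu(x):=\max\{0,-x_1,\ldots,-x_q\}$. On $W_1$ we have $\max_jx_j\leq\tau+q\nu$. On $W_2$ we have $2\max_jx_j\leq\sigma+q\nu$, and so $R\leq qe^{q\nu-\tau/4}$. Hence $R\leq qe^{\tau+2q\nu}$ on all of $W$.

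By compactness on $W_1$ and the estimate on $W_2$, there is $\nu_0>0$ such that the supremum of $R$ on $W\cap\{\nu\leq\nu_0\}$ is less than $q$. Choose $\rho>1/q$ with $\rho R<1$ on this set. For large $M$ we have $e^{M\nu}\geq\rho qe^{\tau+2q\nu}$ whenever $\nu\geq\nu_0$. Thus $f>0$ on $W$.

Since $\rho R(0)>1$, we have $\rho R>1$ at some point $x^{(0)}=(\delta,\ldots,\delta)$ with $0<q\delta<\tau$. We also have $\rho R>1$ at the points $x^{(j)}$ obtained from $x^{(0)}$ by making the $j$th coordinate large. These $q+1$ points have positive coordinates, so $f$ is negative at all of them for large $M$. They lie in distinct pieces of $\R^q\setminus W$. So $\{f\leq0\}$ has at least $q+1$ pieces, and by \eqref{eq:MV} so does $Z$.

For $n>q$, add $e^{x_{q+1}}+\cdots+e^{x_n}$ to $f$. The new sum is positive on $W\times\R^{n-q}$ and takes negative values above each of our $q+1$ points, so the same conclusion holds.
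\end{proof}

\begin{lem}\label{lem:unbounded}
For fixed $k$ and $q$ with $2\leq q\leq k-2$, honest $n$-variate sums with $n+k$ terms, exactly $q$ of them negative, can have arbitrarily many pieces as $n\to\infty$.
\end{lem}
\begin{proof}
The idea is to make $\varphi$ oscillate around $\chi(y):=\log(e^y+e^{-y}-1)$. For $t=\tanh\theta\in(-1,1)$, let $Y(t):=\theta-\arsinh(\frac12\sinh\theta)$. Expanding the identity $\sinh(\theta-Y)=\frac12\sinh\theta$ gives $\chi'(Y(t))=t$. Differentiation gives
\[
Y'(t)=\frac1{1-t^2}\Big(1-\frac1{\sqrt{4-3t^2}}\Big)>0 .
\]
Let $\omega=\sqrt3/2$, and let $\mu$ be the symmetric measure on $[-\omega,\omega]$ given by
\[
d\mu(a)=\frac{da}{2\pi(1-a^2)\sqrt{\omega^2-a^2}} .
\]
For $|t|\leq1$ we have the elementary integral
\[
\frac1\pi\int_{-\omega}^{\omega}\frac{da}{(1-a^2t^2)\sqrt{\omega^2-a^2}}=\frac1{\sqrt{1-\omega^2t^2}} .
\]
At $t=1$ it shows that $\mu$ has mass $1$. With symmetry and partial fractions, it also gives
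\[
\int\frac{a^2\,d\mu}{1+at}=\int\frac{a^2\,d\mu}{1-a^2t^2}=Y'(t).
\]
So $G(t):=\int(1+at)\log(1+at)\,d\mu(a)$ satisfies $G''=Y'$. Comparing values at $t=0$, we obtain
\begin{equation}\label{eq:chi}
G'(t)=Y(t),\qquad\chi(Y(t))+G(t)=tY(t).
\end{equation}

Let $n$ be large and fix $0<t_1<\cdots<t_{n-1}<1$. Let $\Phi(a)\in\R^n$ have the coordinates $a$ and $(1+at_l)\log(1+at_l)$, for $1\leq l\leq n-1$. These functions and $1$ are linearly independent, as one sees by differentiating twice. Since $\mu$ has full support, $\int\Phi\,d\mu$ lies on no supporting hyperplane of $\Conv\Phi([-\omega,\omega])$. So it is an interior point of this convex hull.

Apply Carath\'eodory's Theorem to a nearby point, splitting weights if necessary. For small $\eps>0$, we obtain $n+1$ pairs $(\gamma_i,a_i)$ satisfying \eqref{eq:data}, with $|a_i|\leq\omega$ and
\[
\sum_i\gamma_i(1+a_it_l)\log(1+a_it_l)=G(t_l)+(-1)^l\eps\qquad(1\leq l\leq n-1).
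\]
Let $P(y,u)$ be the corresponding $n$-variate sum with $c_i=\gamma_i$. The left side above is then $G_P(t_l)$. So $G_P-G$ has $n-3$ critical points $\tau_1<\cdots<\tau_{n-3}$ at which its values are nonzero and alternate in sign. By Lemma \ref{lem:legendre} and \eqref{eq:chi}, the value of $\varphi-\chi$ at $Y(\tau_l)$ is $G(\tau_l)-G_P(\tau_l)$.

Now let
\[
f:=P(y,u)+1-e^y-e^{-y} .
\]
The exponents $(0,0)$ and $(\pm1,0)$ are interior to the simplex of $P$, because $\omega<1$. So $f$ is honest and has $n+4$ terms, two of them negative. The function $\min_uf=e^{\varphi}-e^{\chi}$ alternates in sign at the points $Y(\tau_l)$, and $P$ tends to $+\infty$ at infinity. Hence there are at least $n/2-4$ compact boxes, with disjoint interiors, such that $f$ is positive on the boundary of each and negative somewhere inside it.

This property persists when we add $q-2$ new negative terms and $k-2-q$ new positive terms with small enough coefficients. Each box then contains a piece of the zero set.
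\end{proof}

\begin{lem}\label{lem:zeros}
Let $p\geq q\geq2$, $n=p+q-3$, and $N=\min\{2q,n+2\}$. There is an overlapping $n$-variate sum with integer exponents, $p$ positive terms, $q$ negative terms, and $m=1$, for which $h$ has exactly $N$ zeros, all simple.
\end{lem}
\begin{proof}
Note that $N=2q-1$ if $p=q$, and $N=2q$ otherwise. In particular, $N\geq3$. Fix rationals $\xi_1<\cdots<\xi_{N+1}$ in $(-1,1)$, and consider the functions
\begin{equation}\label{eq:g}
g(t)=\sum_\nu\eta_\nu(1+\xi_\nu t)\log(1+\xi_\nu t)+A+Bt,\qquad\sum_\nu\eta_\nu=\sum_\nu\eta_\nu\xi_\nu=0 .
\end{equation}
The parameters $(\eta,A,B)$ form a vector space of dimension $N+1$. So some nonzero choice makes $g$ vanish at $N$ prescribed points of $(-1,1)$, and necessarily $\eta\neq0$. By Lemma \ref{lem:signs} and Rolle's Theorem, the $\eta_\nu$ are nonzero and alternate in sign, and these $N$ zeros are simple.

After a small perturbation and a rescaling, we may assume that $\eta$ is rational, that $\eta_1>0$, and that the positive entries of $\eta$ sum to $1$. There are then exactly $q$ negative entries.

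Let $\kappa=\sum_{\eta_\nu>0}\eta_\nu\xi_\nu\in(-1,1)$ and $\tau=t/(1+\kappa t)$. We have $1+\xi t=(1+\kappa t)(1+(\xi-\kappa)\tau)$. So $g(t)/(1+\kappa t)$, as a function of $\tau$, again has the form \eqref{eq:g}, with the same $\eta$ and with nodes $\xi_\nu-\kappa$. We may thus assume $\kappa=0$.

If necessary, split one positive entry into equal parts to obtain $p$ positive weights. These weights with their nodes are data of the form \eqref{eq:data}. So are the absolute values of the negative entries with their nodes. We obtain rational simplices for $P(y,u)$ and $Q(y,w)$. A common vertex would have the form $(t,0,0)$, with $\ell_i(t)=\ell_j(t)=0$ for some $i\in I$ and $j\in J$. This is impossible because $a_i\neq a_j$.

Put $c_j=\gamma_j$ for $j\in J$. For $i\in I$ put $c_i=\gamma_ie^{-\delta_i}$, where the $\delta_i$ are chosen so that $\sum_i\delta_i\ell_i(t)=A+Bt$. Then $G_P-G_Q=g$.

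By Lemma \ref{lem:signs} and Rolle's Theorem, $g$ has exactly $N-1\geq2$ critical points. They are nondegenerate, and their values are nonzero and alternate in sign. By \eqref{eq:toland} the same holds for $h$, which therefore has $N-2$ simple zeros between its critical points. Each outermost critical point is a positive local maximum or a negative local minimum. The limits of $h'$ at $\pm\infty$ are nonzero, because $T_P$ and $T_Q$ have different endpoints. So $h$ has one more simple zero on each side.

Finally, rescaling $x$ makes the exponents integral.
\end{proof}

\section{Counting Pieces and Betti Numbers}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
If $pq=0$ then $Z$ is empty, so assume $p,q\geq1$. All the claimed upper bounds are clear when the total reduced homology of $Z$ is $0$ or $\mathbb Z$. We call this the trivial case.

\smallskip
\noindent\textbf{Case 1: $f$ is overlapping.}
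Here $m\leq1$. By Proposition \ref{prop:normal}, we are in the trivial case if $m=0$, if $h$ is constant, or if $h$ has no zeros. Otherwise $h$ has $N$ distinct zeros, where $1\leq N\leq n+2$ by Proposition \ref{prop:crit}.

Let $N_+$ and $N_-$ be the numbers of bounded pieces of $\{h>0\}$ and $\{h<0\}$, so that $N_++N_-=N-1$. The sets $\{h\leq0\}$ and $\{h\geq0\}$ consist of $N_++1$ and $N_-+1$ intervals respectively, some of which may be points. By Proposition \ref{prop:normal}, the reduced homology of $Z$ is the direct sum of
\[
\mathbb Z^{N_+}\text{ in degree }q-2\qquad\text{and}\qquad\mathbb Z^{N_-}\text{ in degree }p-2 .
\]
So the sum of the Betti numbers is exactly $N\leq n+2$.

Each bounded piece of $\{h>0\}$ contains a local maximum, and each bounded piece of $\{h<0\}$ contains a local minimum. Proposition \ref{prop:crit} thus gives
\begin{equation}\label{eq:Npm}
N_+\leq\min\{q,p-1\},\qquad N_-\leq\min\{p,q-1\}.
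\end{equation}
Since $p+q=n+3$, the right sides equal $\min\{j+2,n-j\}$ for $j=q-2$ and $j=p-2$ respectively. If these two degrees coincide, then $2j=n-1$ and $\tb_j=N-1\leq n+1$.

\smallskip
\noindent\textbf{Case 2: $f$ is not overlapping.}
Apply Lemma \ref{lem:sep} repeatedly, after replacing $f$ by $-f$ if needed. Either $Z$ is contractible, or it is homotopy equivalent to $\{f_0<0\}$ for an overlapping sum $f_0$ in $n_0<n$ variables. Here $f_0$ has at most $n_0+3$ terms, of which $q$ are negative and fewer than $p$ are positive.

Form $m$ and $h$ from $f_0$. By Proposition \ref{prop:normal}, we are in the trivial case if $m=0$, if $h$ is constant, or if $\{h<0\}$ is empty. Otherwise $m=1$, so $f_0$ has exactly $n_0+3$ terms. The reduced homology of $Z$ is then free and concentrated in degree $j=q-2$. Its rank is one less than the number of pieces of $\{h<0\}$. Consecutive pieces are separated by a local maximum of $h$. So by Proposition \ref{prop:crit} the rank is at most $\min\{q,p-1\}=\min\{j+2,n-j\}$, and the sum of the Betti numbers is at most $n+1$.

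\smallskip
\noindent\textbf{Optimality.}
The hypersurfaces of Lemma \ref{lem:zeros} are smooth by Proposition \ref{prop:normal}. If $p>q$, then $N_++N_-=2q-1$. So \eqref{eq:Npm} forces $\tb_{q-2}=q$ and $\tb_{p-2}=q-1$. We attain the bound on $\tb_j$ by taking $q=j+2$ when $2j<n-1$, and $p=j+2$ when $2j>n-1$. If $p=q$, then $\tb_{(n-1)/2}=n+1$. Finally, when $p-q\in\{0,1\}$, the sum of the Betti numbers is $N=n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $f$ by $-f$ if necessary, we may assume that $f$ has $p$ positive and $q$ negative terms.

\smallskip
\noindent\textbf{Case 1: $q\geq k$, or $q=k-1\leq n$.}
The conditions $q\geq k+1$, $q=k$, and $q=k-1$ mean $p\leq n-1$, $p=n$, and $p=n+1$ respectively. So the claimed bounds are those of Corollary \ref{cor:neg}. In each case $q\leq n$. If $q=n$, then $p\geq n$ and the claimed bound is at least $2$.

Suppose $f$ is overlapping. Then $r\geq n+1-q\geq1$, and Proposition \ref{prop:normal} gives
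\[
\tH_0(Z)\cong\tH_0(\{f\leq0\})\oplus\tH_{-r}(\{h\geq0\}).
\]
If the second summand vanishes, Corollary \ref{cor:neg} gives the bound. Otherwise $r=1$, so $q=n$, and $h<0$ everywhere. The first summand is then $\tH_{-s}(\R^m)=0$. So $Z$ has two pieces, which is within the bound.

Suppose $f$ is not overlapping. By Lemma \ref{lem:sep}, $Z$ is homotopy equivalent to $\{f<0\}$ or to $\{f>0\}$. In the first case, apply Corollary \ref{cor:neg} to $f$. In the second, apply it to $-f$: there is at most one piece if $q\leq n-1$, and there are at most two if $q=n$.

\smallskip
\noindent\textbf{Case 2: $q=1$.}
If $f$ is overlapping, then $r=n\geq2$ and $m=s=0$. So $\tH_0(Z)=0$ by Proposition \ref{prop:normal}. Otherwise $Z$ is homotopy equivalent to $\{f<0\}$, which is convex, or to $\{f>0\}$, which has at most one piece by Corollary \ref{cor:neg} applied to $-f$.

\smallskip
\noindent\textbf{Optimality.}
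The bound $1$ is attained by any sum with the given sign counts and $f(0)=0$. If $q=k$, then $n\geq k$, and we take
\[
1+e^{x_1}+\cdots+e^{x_{n-1}}-\frac1{2k}\big(e^{-x_n}+e^{x_n}+e^{2x_n}+\cdots+e^{(k-1)x_n}\big).
\]
This sum is positive on the hyperplane $x_n=0$ and takes negative values on both sides of it, so it attains the bound $2$. The bound $k$ is attained by Lemma \ref{lem:kpieces}. The last assertion of the theorem is Lemma \ref{lem:unbounded}.

\smallskip
It remains to justify the bound in Remark \ref{rem:open}. If $p=q=n+1=k-1$, then Corollary \ref{cor:neg} gives the bound $k$ for both $f$ and $-f$. So $Z$ has at most $2k-1$ pieces, by \eqref{eq:MV} when $f$ is overlapping and by Lemma \ref{lem:sep} otherwise.
\end{proof}

\end{document}
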